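\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\mz}{\mathbb{Z}^{d}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\LE}{\operatorname{LE}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hk}{\mathbb{P}\left(X_t^\mathcal{G}=x\right)}

\begin{document}

\title{Sharp estimates for the annealed transition density\\on a loop-erased random walk in four or more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For the loop-erased random walk $L$ on $\mathbb{Z}^d$, $d\geq5$, we prove two-sided Gaussian bounds on $\Pb(L_n=x)$ wherever this probability is non-zero, with no averaging. We also determine it up to a factor $1+o(1)$, uniformly from fixed to ballistic $x$. We deduce the exact asymptotics of the annealed transition density of the simple random walk on $L$, throughout the range in which Croydon, Shiraishi and Watanabe obtained sub-Gaussian bounds. Finally, we extend their bounds to $d=4$, where both the prefactor and the exponent carry logarithmic corrections.\\
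\textbf{AMS 2020 MSC:} 60K37 (primary), 60F05, 60F10, 60J35, 82B41.
\end{abstract}

\section{Introduction}

In this article we find the exact asymptotics of the annealed heat kernel of a random walk that moves along a high-dimensional loop-erased random walk (LERW). The model was studied by Croydon, Shiraishi and Watanabe \cite{CSW}, who were led to it by a conjecture of \cite{BCK} on the planar uniform spanning tree. They showed for $d\geq5$ that averaging over the path turns Gaussian decay into sub-Gaussian decay. Their upper and lower bounds have different constants in the exponent. We close this gap, and we also prove sub-Gaussian bounds in the critical dimension $d=4$.

We begin with the result on the LERW on which the asymptotics rest. Let $(L_n)_{n\geq0}$ be the loop-erasure of a simple random walk $(S_n)_{n\geq0}$ on $\mz$ started from the origin. Lawler \cite{Lawduke} proved that $L$ scales to Brownian motion when $d\geq5$, and \cite[Theorem 1.1]{CSW} gives Gaussian bounds for averages of $\Pb(L_m=x)$ over times $m$ of order $n$. Remark 1.2 of \cite{CSW} asks for which $n$ and $x$ such bounds hold pointwise. Call $(n,x)$ \emph{admissible} if $x\neq0$ and $n-\|x\|_1$ is a non-negative even integer. For all other pairs with $n\geq1$, we have $\Pb(L_n=x)=0$.

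\begin{thm}\label{thm1}
Let $d\geq5$.

\noindent(a) There exist $c_1,c_2,c_3,c_4\in(0,\infty)$ such that, for every admissible $(n,x)$,
\[c_1n^{-d/2}e^{-c_2|x|^2/n}\leq\Pb(L_n=x)\leq c_3n^{-d/2}e^{-c_4|x|^2/n}.\]
(b) For $\lambda\in\mathbb{R}^d$, the limits
\[\Lambda(\lambda)=\lim_{n\to\infty}\frac1n\log\Eb\left(e^{\lambda\cdot L_n}\right),\qquad A(\lambda)=\lim_{n\to\infty}e^{-n\Lambda(\lambda)}\Eb\left(e^{\lambda\cdot L_n}\right)\]
exist. The function $A$ is positive and continuous, and $\Lambda$ is $C^2$ with positive definite Hessian. Moreover, there is a function $h:\mz\setminus\{0\}\to(0,\infty)$, with $h(x)\to1$ as $|x|\to\infty$, such that for every $\varepsilon>0$,
\[\Pb(L_n=x)=(1+o(1))\frac{2h(x)A(\lambda)}{(2\pi n)^{d/2}\sqrt{\det\nabla^2\Lambda(\lambda)}}\,e^{-nI(x/n)}\]
as $n\to\infty$, uniformly over admissible $(n,x)$ with $\|x\|_1\leq(1-\varepsilon)n$. Here $I$ is the Legendre transform of $\Lambda$, and $\lambda$ is the unique solution of $\nabla\Lambda(\lambda)=x/n$.
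\end{thm}

\begin{rem}
By symmetry, $\nabla^2\Lambda(0)=\sigma^2\mathrm{Id}$ for some $\sigma>0$. The theorem thus contains the local central limit theorem
\[\Pb(L_n=x)=2h(x)(2\pi\sigma^2n)^{-d/2}e^{-|x|^2/(2\sigma^2n)}+o(n^{-d/2}),\]
uniformly over admissible pairs. The factor $h$ records the interaction between the two ends of the path. Local estimates for weakly self-avoiding walks appear in \cite{ABR,BR}, and a spatially averaged local limit theorem for spread-out self-avoiding walks in \cite{HS}. Those works use the lace expansion and a small parameter. We use neither.
\end{rem}

Next, let $\mathcal{G}$ be the graph with vertices $L_n$ and edges $\{L_n,L_{n+1}\}$, $n\geq0$. Let $X^\mathcal{G}$ be the continuous-time simple random walk on $\mathcal{G}$ with jump rate one, started from $0$. We write $\mathbb{P}$ for its annealed law, that is, its law averaged over $\mathcal{G}$. For $d\geq5$, $x\neq0$ and $t\geq\varepsilon|x|$, \cite[Theorem 1.3]{CSW} bounds $\hk$ above and below by expressions of the form
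\begin{equation}\label{old}
C|x|^{2-d}t^{-1/2}\exp\left(-c\left(|x|^4/t\right)^{1/3}\right).
\end{equation}
To state our main result, set $\Psi=\cosh\Lambda-1$, let $J$ be the Legendre transform of $\Psi$, and define
\[\Phi(a)=\frac{1}{\Gamma(d/2-1)}\int_0^\infty u^{d/2-2}\exp\left(-u-\frac{a}{8u^2}\right)du.\]

\begin{thm}\label{thm2}
Let $d\geq5$ and $\varepsilon>0$. Uniformly over $x\in\mz\setminus\{0\}$ and $t\geq\varepsilon|x|$,
\begin{equation}\label{match}
\hk\asymp|x|^{2-d}t^{-1/2}\left(1+\frac{|x|^4}{t}\right)^{(d-3)/6}e^{-tJ(x/t)}.
\end{equation}
More precisely, the following hold in this range.

\noindent(a) If $t\to\infty$ and $|x|^4/t$ stays bounded, then
\[\hk\sim\Pb(x\in\mathcal{G})\sqrt{\frac{2}{\pi t}}\,\Phi\left(\frac{|x|^4}{\sigma^4t}\right).\]
Here $\Pb(x\in\mathcal{G})\sim\frac{\Gamma(d/2-1)}{2\pi^{d/2}\sigma^2}|x|^{2-d}$ as $|x|\to\infty$.

\noindent(b) If $|x|^4/t\to\infty$ and $\lambda$ is the unique solution of $\nabla\Psi(\lambda)=x/t$, then
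\[\hk\sim\frac{2A(\lambda)}{(2\pi t)^{d/2}\sqrt{\det\nabla^2\Psi(\lambda)}}\,e^{-tJ(x/t)}.\]
\end{thm}

Since $\Psi(\lambda)\sim\sigma^4|\lambda|^4/8$ as $\lambda\to0$, we have $tJ(x/t)\sim\frac34(2|x|^4/(\sigma^4t))^{1/3}$ when $|x|=o(t)$. This identifies the constant in the exponent of \eqref{old}. The estimate \eqref{match} also reveals a polynomial factor that bounds of the form \eqref{old} cannot detect.

Dimensions two, three and four are proposed in \cite{CSW} for further study. We settle the last of these cases. Write $\varphi(u)=(\log(2+u))^{-1/3}$.

\begin{thm}\label{thm3}
Let $d=4$ and $\varepsilon>0$. For $x\in\mathbb{Z}^4\setminus\{0\}$ and $t\geq\varepsilon|x|$, the probability $\hk$ is bounded above and below by expressions of the form
\[c_1\frac{\varphi(|x|)}{|x|^2t^{1/2}}\exp\left(-c_2\left(\frac{|x|^4}{t\,(\log(2+t/|x|))^{2/3}}\right)^{1/3}\right),\]
where, in each bound, $c_1,c_2\in(0,\infty)$ depend only on $\varepsilon$.
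\end{thm}

\begin{rem}
For $x=0$ the heat kernel does not depend on $\mathcal{G}$. For $0<t\leq|x|$ and $k=\|x\|_1$, counting jumps and using \eqref{onepath} below gives $c^kt^k/k!\leq\hk\leq t^k/k!$. We do not obtain exact asymptotics as $t/|x|\to0$ or when $d=4$, and we do not treat $d=2,3$.
\end{rem}

As in \cite{CSW}, the heat kernel is analysed through the law of the time at which $L$ reaches $x$. Our study of this law starts from the fact that the weight of a loop-erased path is repulsive, which Helmuth \cite{Hel} used to set up a lace expansion. We tilt the weight exponentially and bound its total mass by a version of the bubble argument for self-avoiding walk (see \cite[Section 1.5]{MS}). We then discard interactions of range greater than $n^{4/5}$; finite-memory approximations also appear in \cite{BS}. The truncated path contains about $n^{1/5}$ conditionally independent pieces. Exchanging two paths at these pieces shows that the total mass converges at a polynomial rate, and this forces $\Lambda$ to be $C^2$. Resampling the pieces gives decay of the characteristic function, in the spirit of Dobrushin and Tirozzi \cite{DT}. The passage from (a) to (b) in Theorem \ref{thm2} is analogous to the crossover from critical to Ornstein--Zernike decay established by Liu and Slade \cite{LS} for two-point functions. For $d=4$, we combine Lawler's estimates \cite{Lawb,Law95} with the removal of long loops and with a decoupling of distant parts of the path of the kind used in \cite{BM,Mas}.

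Section \ref{sec2} contains notation and the weight representation. Theorem \ref{thm1} is proved in Section \ref{sec3}, and the four-dimensional LERW estimates in Section \ref{sec4}. Section \ref{sec5} deduces Theorems \ref{thm2} and \ref{thm3}.

\section{Preliminaries}\label{sec2}

Here $d\geq4$. We fix notation and express the law of the LERW in terms of a pair interaction.

\subsection{Paths and loop-erasure}

Let $B(y,r)$ be the closed Euclidean ball in $\mz$, and $\cW_n$ the set of nearest-neighbour paths $\eta=[\eta_0,\dots,\eta_n]$ with $\eta_0=0$. We write $\len(\eta)=n$, $\eta[i,j]$ for a subpath, $\eta^R$ for the reversed path, and $\eta\oplus\eta'$ for the path that makes the steps of $\eta$ and then those of $\eta'$. Weights of paths will be translation invariant. A path is simple if its vertices are distinct. For a path $\omega$, let $T_0$ be the time of the last visit to $\omega_0$, and $T_i$ the time of the last visit to $\omega_{T_{i-1}+1}$. Then $\LE(\omega)=[\omega_{T_0},\omega_{T_1},\dots]$ and $L=\LE(S[0,\infty))$. We set $\tau_x=\inf\{n:L_n=x\}$.

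\subsection{Constants}

The letters $c,C$ denote positive finite constants that may change from line to line. They depend on $d$ and on parameters that have been fixed. We write $a\asymp b$ if $cb\leq a\leq Cb$, and $a\sim b$ if $a/b\to1$.

\subsection{Simple random walk estimates}

Let $\Pb^y$ be the law of $S$ started from $y$, and $\tau^S_V=\inf\{k\geq0:S_k\in V\}$. For $s\in(0,1]$, put
\[G^s_V(y,z)=\sum_{k\geq0}s^k\Pb^y\left(S_k=z,\ k<\tau^S_V\right).\]
We omit $s$ when $s=1$, and write $G(y)=G_\emptyset(0,y)$ and $g(y)=G(y)/G(0)=\Pb(\tau^S_y<\infty)$. The following facts are standard \cite{Barbook,LawLim}. We have $\Pb(S_k=y)\leq Ck^{-d/2}e^{-c|y|^2/k}$, with a lower bound of the same form when $(k,y)$ is admissible. Also $g(y)\asymp(1+|y|)^{2-d}$ and $\sup_{y\neq0}g(y)<1$. Finally, for $r\geq1$, a walk started outside $B(0,2r)$ avoids $B(0,r)$ with probability at least $c$.

A first consequence is that
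\begin{equation}\label{onepath}
\Pb(L_n=x)\geq c(2d)^{-3n}\qquad\text{for admissible }(n,x).
\end{equation}
Indeed, we may assume that the coordinates $x^i$ are non-negative and that $x^1\geq1$. Put $k=(n-\|x\|_1)/2$. Let $S$ make $k$ steps $-e_2$, then $x^1$ steps $e_1$, then $k+x^2$ steps $e_2$, and then $x^i$ steps $e_i$ for each $i\geq3$. If it next makes $2n$ steps $e_1$ and never returns to $B(0,n)$, then $L_n=x$.

\subsection{The weight of a loop-erased path}

If $\eta$ is a simple path of length $n$ that avoids $V$, then
\begin{equation}\label{loops}
\sum_{\omega:\ \omega\cap V=\emptyset,\ \LE(\omega)=\eta}\left(\frac{s}{2d}\right)^{\len(\omega)}=\left(\frac{s}{2d}\right)^n\prod_{j=0}^nG^s_{V\cup\eta[0,j-1]}(\eta_j,\eta_j).
\end{equation}
The $j$th factor is the total weight of the possible loops $\omega[T_{j-1}+1,T_j]$, where $T_{-1}=-1$. The product does not depend on the order in which the vertices of $\eta$ are listed. See \cite[Chapters 9 and 11]{LawLim}. Define
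\[w(\eta)=(2d)^{-n}\prod_{j=1}^nG_{\eta[0,j-1]}(\eta_j,\eta_j),\qquad H(\eta)=G(0)\Pb^{\eta_n}\left(S[1,\infty)\cap\eta=\emptyset\right)\leq1.\]
Thus $w$ vanishes on paths that are not simple, and
\begin{equation}\label{law}
\Pb(L[0,n]=\eta)=w(\eta)H(\eta).
\end{equation}
Decomposing a walk from $\eta_n$ at its last visit to $\eta$ gives
\begin{equation}\label{lastexit}
1\leq\sum_{k=0}^ng(\eta_k-\eta_n)H(\eta[0,k]).
\end{equation}

For distinct $y,z\notin V$, the strong Markov property yields
\[G_{V\cup\{y\}}(z,z)=G_V(z,z)\left(1-\Pb^z(\tau^S_y<\tau^S_V)\Pb^y(\tau^S_z<\tau^S_V)\right).\]
For any path $\eta$ and $i<j$, let $U_{ij}$ be the product of these two probabilities with $y=\eta_i$, $z=\eta_j$ and $V=\eta[i,j]\setminus\{y,z\}$. It depends only on $\eta[i,j]$, and equals one if $\eta_i=\eta_j$. Telescoping gives
\begin{equation}\label{pair}
w(\eta)=\left(\frac{G(0)}{2d}\right)^n\prod_{0\leq i<j\leq n}(1-U_{ij}),\qquad0\leq U_{ij}\leq g(\eta_j-\eta_i)^2.
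\end{equation}
In particular, $w$ is invariant under reversal and lattice symmetries, and it is \emph{submultiplicative}: $w(\eta\oplus\eta')\leq w(\eta)w(\eta')$. Moreover,
\begin{equation}\label{soft}
1-U_{ij}\geq\exp\left(-Cg(\eta_j-\eta_i)^2\right)\qquad\text{if }\eta_i\neq\eta_j.
\end{equation}

\section{Loop-erased random walk estimates}\label{sec3}

In this section $d\geq5$, so that $\sum_yg(y)^2<\infty$, and we prove Theorem \ref{thm1}. The main steps are Propositions \ref{conv}, \ref{smooth} and \ref{fourier}.

\subsection{Exponential tilting}

Let $W_n(y)$ be the sum of $w(\eta)$ over $\eta\in\cW_n$ with $\eta_n=y$. Since loop-erasure cannot lengthen a path, \eqref{loops} gives
\begin{equation}\label{basic}
\sum_{k\geq0}W_k(y)=g(y),\qquad\sum_{k\geq R}W_k(y)\leq CR^{-3/2},\qquad\sum_{i+j\geq R}W_i*W_j(y)\leq CR^{-1/2}.
\end{equation}
Indeed, the last two sums are at most $\sum_{k\geq R}\Pb(S_k=y)$ and $\sum_{k\geq R}(k+1)\Pb(S_k=y)$. By submultiplicativity, we can define
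\[\Lambda(\lambda)=\lim_{n\to\infty}\frac1n\log\sum_yW_n(y)e^{\lambda\cdot y}=\inf_{n\geq1}\frac1n\log\sum_yW_n(y)e^{\lambda\cdot y}.\]
This function is convex and $1$-Lipschitz for $\|\cdot\|_\infty$. It will turn out to be the function in Theorem \ref{thm1}.

\begin{lem}\label{free}
With $\phi(\lambda)=d^{-1}\sum_i\cosh\lambda^i$, we have $\log\phi\leq\Lambda\leq C\log\phi$ on $\mathbb{R}^d$.
\end{lem}
\begin{proof}
Let $s=1/\phi(\lambda)$. The walk with step probabilities $se^{\lambda\cdot e}/2d$ has Green's function $e^{\lambda\cdot(z-y)}G_V^s(y,z)$. Let $w',H',g'$ be the analogues of $w,H,g$ for this walk, so that
\[w'(\eta)=e^{\lambda\cdot\eta_n}(s/2d)^n\prod_{j=1}^nG^s_{\eta[0,j-1]}(\eta_j,\eta_j).\]
This weight is submultiplicative, and \eqref{law}, \eqref{lastexit} and the identity in \eqref{basic} hold for it. Hence
\[1\leq\sum_{\eta\in\cW_n}w'(\eta)\leq\sum_yg'(y)g'(-y)\leq\sum_yG(y)^2<\infty.\]
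For $y\notin V$, we have $G_V^s(y,y)\geq1$ and
\[0\leq G_V(y,y)-G^s_V(y,y)\leq\log\phi\sum_kk\,\Pb(S_k=0)\leq C\log\phi.\]
Thus $w'(\eta)\leq\phi^{-n}e^{\lambda\cdot\eta_n}w(\eta)\leq\phi^{Cn}w'(\eta)$. Sum over $\eta$.
\end{proof}

From now on, $\lambda$ ranges over a fixed but arbitrary closed ball. Constants may depend on this ball, and \emph{all estimates are uniform in $\lambda$}. For $\eta\in\cW_n$, set
\[w_\lambda(\eta)=w(\eta)e^{\lambda\cdot\eta_n-n\Lambda(\lambda)},\qquad Z_n(f)=Z_n(f;\lambda)=\sum_{\eta\in\cW_n}w_\lambda(\eta)f(\eta).\]
Let $Z_n=Z_n(1)$, $z_n(y)=Z_n(\mathbf{1}_{\{\eta_n=y\}})$, and let $Q_n$ be the probability measure $w_\lambda/Z_n$ on $\cW_n$. The \emph{mass} of a set of paths is its total $w_\lambda$-weight; for pairs of paths we use the product weight.

Lemma \ref{free} gives $\Lambda(\lambda)\geq c|\lambda|^2$, so that $\lambda\cdot y-k\Lambda(\lambda)\leq C$ whenever $|y|^2\leq k$. By \eqref{basic}, it follows that
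\begin{equation}\label{tilted}
\sum_{k\geq R}\sum_{|y|^2\leq k}z_k(y)g(y)^2\leq CR^{-3/2},\qquad\sum_{i+j\geq R}\sum_{|y|^2\leq i+j}z_i*z_j(y)g(y)^2\leq CR^{-1/2}.
\end{equation}
We will always combine this with the fact that $g(y)^2\leq C(1+k)^{-3}$ for $|y|^2>k$.

\begin{lem}\label{bounded}
For all $n$, we have $1\leq Z_n\leq C$.
\end{lem}
\begin{proof}
The lower bound holds because $\Lambda$ is an infimum. For $s\in(0,1)$, let $\chi(s)=\sum_ns^nZ_n<\infty$. Take independent paths $\eta,\eta'$ with law $s^{\len(\cdot)}w_\lambda(\cdot)/\chi(s)$. Let $a_i$ be the sum of the last $i$ steps of $\eta$, and $b_j$ the sum of the first $j$ steps of $\eta'$, whenever these exist. By submultiplicativity, the events $\{a_i=y\}$ and $\{b_i=y\}$ have probability at most $z_i(y)$. Hence, by \eqref{tilted}, we can fix $R$ such that
\[\sum_{i+j\geq R}g(a_i+b_j)^2\leq\frac12\]
with probability at least $1/2$.

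On this event, choose $(i,j)$ with $a_i+b_j=0$ and $i+j$ maximal. Then $i+j<R$. Delete the last $i$ steps of $\eta$ and the first $j$ steps of $\eta'$, leaving paths $\xi$ and $\xi'$. By maximality, $\xi\oplus\xi'$ is simple. The sum of $g^2$ over pairs of its vertices with one in $\xi$ and one in $\xi'$ is at most $R^2+1$. So \eqref{soft} gives $w_\lambda(\eta)w_\lambda(\eta')\leq Cw_\lambda(\xi\oplus\xi')$. Each $(\xi,\xi')$ arises from a bounded number of pairs $(\eta,\eta')$, and therefore
\[\chi(s)^2\leq C\sum_n(n+1)s^nZ_n=C(s\chi(s))'.\]
Thus $-(1/(s\chi(s)))'\geq c$, and integration gives $s\chi(s)\leq C/(1-s)$. Taking $s=1-1/n$, we obtain $\sum_{k\leq n}Z_k\leq Cn$. Finally, average the inequality $2\sqrt{Z_n}\leq2\sqrt{Z_kZ_{n-k}}\leq Z_k+Z_{n-k}$ over $0\leq k\leq n$.
\end{proof}

\subsection{Finite memory}

Let $n$ be large and $m=m_n=\lceil n^{4/5}\rceil$. Define $\bar w_\lambda$ in the same way as $w_\lambda$, but omitting from \eqref{pair} the factors with $j-i>m$. Define $\bar Z_k$ and $\bar z_k$ accordingly. The weight $\bar w_\lambda$ is submultiplicative and dominates $w_\lambda$, and the two agree on paths of length at most $m$.

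\begin{lem}\label{trunc}
For large $n$ and $k\leq4n$, we have $0\leq\bar Z_k-Z_k\leq Cn^{-1/5}$.
\end{lem}
\begin{proof}
List the pairs with $j-i>m$ in increasing order of $j$, and expand $1-\prod_{j-i>m}(1-U_{ij})$ as a telescoping sum. The term indexed by $(i,j)$ contains $U_{ij}$ and the factors of all listed pairs within $[0,j-1]$. Hence
\[\bar w_\lambda(\eta)-w_\lambda(\eta)\leq C\sum_{j-i>m}w_\lambda(\eta[0,i])\,w_\lambda(\eta[i,j-1])\,g(\eta_{j-1}-\eta_i)^2\,\bar w_\lambda(\eta[j,k]).\]
By \eqref{tilted} and Lemma \ref{bounded}, this gives $\bar Z_k-Z_k\leq Cnm^{-3/2}\max_{l<k}\bar Z_l$. As $nm^{-3/2}\leq n^{-1/5}$, induction on $k$ shows that $\bar Z_k$ is bounded, and the claim follows.
\end{proof}

Let $1\leq M\leq m$. A \emph{window} is a path $\alpha\oplus\gamma\oplus\beta$ with $\alpha,\beta\in\cW_m$ and $\gamma\in\cW_M$. Write
\[\bar w_\lambda(\alpha\oplus\gamma\oplus\beta)=w_\lambda(\alpha)\,\kappa(\alpha,\gamma,\beta)\,w_\lambda(\beta),\]
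where $\kappa$ collects the weights of the steps of $\gamma$ and the factors $1-U_{ij}$ for which $[i,j]$ contains a step of $\gamma$. Then
\[\kappa(\alpha,\gamma,\beta)\leq w_\lambda(\gamma),\qquad\kappa(\alpha,\beta):=\sum_{\gamma\in\cW_M}\kappa(\alpha,\gamma,\beta)\leq C.\]
Let $K=\lfloor n/3m\rfloor-1\asymp n^{1/5}$. We split paths of a given length in $[n,4n]$ at deterministic times as
\[\eta=\xi_0\oplus\gamma_1\oplus\xi_1\oplus\dots\oplus\gamma_K\oplus\xi_K.\]
Here each $\gamma_i$ has length $M$, the pieces $\xi_1,\dots,\xi_{K-1}$ have length $2m$, and $\xi_0,\xi_K$ have length at least $m$. Let $\alpha_i$ be the last $m$ steps of $\xi_{i-1}$, and $\beta_i$ the first $m$ steps of $\xi_i$. The windows $\omega_i=\alpha_i\oplus\gamma_i\oplus\beta_i$ have no steps in common, and
\begin{equation}\label{factor}
\bar w_\lambda(\eta)=\prod_{i=0}^K\bar w_\lambda(\xi_i)\prod_{i=1}^K\kappa(\alpha_i,\gamma_i,\beta_i).
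\end{equation}

\begin{lem}\label{peierls}
There exists $\varepsilon_0>0$ such that the following holds for large $n$, all $M\leq m$ and all $b\in[0,1]$. If $\rho$ is a $[0,1]$-valued function of a window and $\{\rho>1-b\}$ has mass at most $\varepsilon_0$, then
\[\sum_\eta\bar w_\lambda(\eta)\prod_{i=1}^K\rho(\omega_i)\leq Ce^{-bK/2}.\]
The same holds for pairs of paths and functions $\rho(\omega_i,\omega_i')$ of pairs of windows.
\end{lem}
\begin{proof}
Call a window bad if $\rho>1-b$. By Lemma \ref{trunc}, the bad windows have total $\bar w_\lambda$-weight at most $2\varepsilon_0$. By submultiplicativity, the paths for which $k$ specified windows are bad have total $\bar w_\lambda$-weight at most $C^{k+1}(2\varepsilon_0)^k$. Take $k=\lceil K/2\rceil$ and sum over the at most $2^K$ choices of windows. If $\varepsilon_0$ is small, the result is at most $Ce^{-K}$. For every other path, the product is at most $(1-b)^{K/2}$. The proof for pairs is identical.
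\end{proof}

The next lemma says that most pairs $(\alpha,\beta)$ can be connected in several ways. Choose $e_*\in\{e_1,-e_1\}$ with $\lambda\cdot e_*\geq0$. Given $M$ and $\delta_0>0$, call $(\alpha,\beta)$ \emph{joinable} if there exists $y\in\mz$ such that, for each lattice unit vector $e\neq-e_*$, some $\gamma\in\cW_M$ ends at $y+e$ and satisfies $\kappa(\alpha,\gamma,\beta)\geq\delta_0$.

\begin{lem}\label{glue}
For each $\varepsilon>0$, there exist $M$ and $\delta_0$ such that, for large $n$, both of the following sets have mass at most $\varepsilon$: the windows $\alpha\oplus\gamma\oplus\beta$ for which $(\alpha,\beta)$ is not joinable, and the pairs of windows $(\alpha\oplus\gamma\oplus\beta,\alpha'\oplus\gamma'\oplus\beta')$ for which $(\alpha,\beta')$ is not joinable.
\end{lem}
\begin{proof}
Let $M\geq10R$. For simple paths $\eta,\eta'\in\cW_{m+R}$, let $\alpha$ be the first $m$ steps of $\eta$ and $\beta$ the last $m$ steps of $\eta'$. By submultiplicativity and Lemma \ref{bounded}, it suffices to show that $(\alpha,\beta)$ is joinable outside a set of pairs $(\eta,\eta')$ of arbitrarily small mass.

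Define $a_i,b_j$ as in the proof of Lemma \ref{bounded}. Let $\mathcal{T}$ be the set of lattice points within distance one of the ray $\{-ke_*:k\geq0\}$. Consider the conditions:
\begin{enumerate}
\item[(i)] $a_i,b_i\notin\mathcal{T}$ for all $i\geq R$;
\item[(ii)] $|a_i+b_j+Me_*|>4R$ for all $i,j$;
\item[(iii)] $\sum_{i,j}g(a_i+b_j)^2\leq D$.
\end{enumerate}
Since $\lambda\cdot e_*\geq0$ and $\Lambda\geq0$, condition (i) fails on a set of mass at most $C\sum_{y\in\mathcal{T}}\sum_{i\geq R}W_i(y)$. This tends to zero as $R\to\infty$, because $\sum_{y\in\mathcal{T}}g(y)<\infty$. If (ii) fails, then $i+j\geq M/2$, so \eqref{basic} bounds the corresponding mass by $C_RM^{-1/2}$. By \eqref{tilted}, condition (iii) fails on a set of mass at most $C/D$. We choose $R$, then $M$ and $D$, to make these masses small, and we assume (i)--(iii).

Translate $\eta$ so that its vertices are the points $-a_k$. Let $-a_i=pe_*$ be the furthest of them on the ray $\{ke_*:k\geq0\}$, and let $b_j=-qe_*$ be the furthest vertex of $\eta'$ on the opposite ray. By (i), $p\leq i<R$ and $q\leq j<R$. Delete the last $i$ steps of $\eta$ and the first $j$ steps of $\eta'$. Join what remains by a segment of $M-2R+i+j$ steps, all equal to $e_*$ except the $\lfloor M/2\rfloor$th, which equals $e$. The result has the form $\alpha\oplus\gamma\oplus\beta$, where $\gamma\in\cW_M$ ends at $y+e$ and $y$ does not depend on $e$.

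This path is simple. Indeed, the retained vertices of $\eta'$ have been shifted by a vector within distance $4R$ of $Me_*$, so they avoid $\eta$ by (ii). The segment is simple and lies in $-\mathcal{T}$, so by (i) it avoids $-a_k$ for $k\geq R$. The points $-a_k$ with $k<R$ lie in $B(0,R)$, where the segment runs along the ray. By the choice of $p$, the segment therefore meets $\eta$ only at its starting point. The same argument applies at its other end.

The sum of $g^2$ over the pairs that enter $\kappa(\alpha,\gamma,\beta)$ is at most $C_MD$. This follows from (iii), since $\gamma$ has only $M$ steps and a shift of size $O(M)$ changes $g$ by a factor of at most $C_M$. Now \eqref{soft} gives $\kappa(\alpha,\gamma,\beta)\geq\delta_0$ for some $\delta_0=\delta_0(M,D)>0$.
\end{proof}

\subsection{Convergence of the total mass}

Call a function of a path \emph{local} if it takes values in $[0,1]$ and, for some fixed $R$, it is a fixed function of the first $R$ and last $R$ steps. Write $\ell_n(\lambda)=\log Z_n$.

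\begin{prop}\label{conv}
There is a function $\ell$ such that $\ell_n(\lambda)=\ell(\lambda)+O(n^{-1/5})$. For each local $f$, the sequence $Z_n(f;\lambda)$ converges uniformly to a continuous limit $Z_\infty(f;\lambda)$.
\end{prop}
\begin{proof}
Let $f_1,f_1'$ be local functions of the first $R$ steps, and $f_2,f_2'$ local functions of the last $R$ steps. We claim that if $n_1,\dots,n_4\in[n,4n]$ and $n_1+n_2=n_3+n_4$, then
\begin{equation}\label{swap}
Z_{n_1}(f_1f_2)Z_{n_2}(f_1'f_2')-Z_{n_3}(f_1f_2')Z_{n_4}(f_1'f_2)=O(n^{-1/5}).
\end{equation}
By Lemma \ref{trunc}, we may replace $Z$ by $\bar Z$. Call the two resulting products $\Pi$ and $\Pi'$.

Take $M$ from Lemma \ref{glue}, with $\varepsilon$ a small multiple of $\varepsilon_0$. Split two paths of lengths $n_1,n_2$ as in \eqref{factor}. Choose the lengths of $\xi_0,\xi_0',\xi_K,\xi_K'$ so that exchanging $\xi_K$ and $\xi_K'$ produces lengths $n_3,n_4$. To do this, first choose the two end lengths for the smallest $n_i$; the other two are then determined and are at least $m$. Let $\langle\cdot\rangle$ denote summation over all the $\xi_i,\xi_i'$ with weight
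\[f_1(\xi_0)f_1'(\xi_0')f_2(\xi_K)f_2'(\xi_K')\prod_{i=0}^K\bar w_\lambda(\xi_i)\bar w_\lambda(\xi_i'),\]
and put
\[P_i=\kappa(\alpha_i,\beta_i)\kappa(\alpha_i',\beta_i'),\qquad P_i'=\kappa(\alpha_i,\beta_i')\kappa(\alpha_i',\beta_i),\qquad\rho_i=\frac{|P_i-P_i'|}{P_i+P_i'},\]
with $0/0=0$. For $0<i<K$, exchanging $\xi_i$ and $\xi_i'$ interchanges $P_i$ with $P_i'$ and $P_{i+1}$ with $P_{i+1}'$, and it preserves every $\rho_j$. Hence, for $F\subseteq\{1,\dots,K\}$, the sum $\langle\prod_{i\in F}P_i'\prod_{i\notin F}P_i\rangle$ depends only on the parity of $|F|$. It equals $\Pi$ in the even case and $\Pi'$ in the odd case. The dependence on parity alone persists if $\prod_i\rho_i$ is inserted. Therefore
\begin{align*}
|\Pi-\Pi'|&=2^{1-K}\Big|\Big\langle\prod_i(P_i-P_i')\Big\rangle\Big|\leq2^{1-K}\Big\langle\prod_i\rho_i(P_i+P_i')\Big\rangle\\
&=\Big\langle P_1\cdots P_K\prod_i\rho_i\Big\rangle+\Big\langle P_1\cdots P_{K-1}P_K'\prod_i\rho_i\Big\rangle.
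\end{align*}
By \eqref{factor}, each of the last two terms is bounded by a sum over pairs of paths of the kind in Lemma \ref{peierls}. If the four pairs in $P_i$ and $P_i'$ are joinable, then $P_i,P_i'\in[\delta_0^2,C]$, and so $\rho_i\leq1-c$. Lemmas \ref{peierls} and \ref{glue} thus give $|\Pi-\Pi'|\leq Ce^{-cK}$, which proves \eqref{swap}.

Take all four functions equal to one, and let $0\leq k\leq n$. By \eqref{swap} and Lemma \ref{bounded}, both $\ell_{2n+k}-\ell_{2n}$ and $\ell_{2n+2k}-\ell_{2n+k}$ equal $\ell_{n+k}-\ell_n+O(n^{-1/5})$. Hence
\[\ell_{n+k}-\ell_n=\tfrac12(\ell_{2n+2k}-\ell_{2n})+O(n^{-1/5}).\]
Since $(\ell_n)$ is bounded, iteration gives $\ell_{n+k}-\ell_n=O(n^{-1/5})$. Summing over dyadic scales proves the first assertion.

Next take $f_1'=f_2'=1$ and $n'\in[n,2n]$. Apply \eqref{swap} with $(n_1,n_2)=(n,n')$ and with $(n_1,n_2)=(n',n)$, using the same $(n_3,n_4)$. This gives $Z_n(f_1f_2)/Z_n-Z_{n'}(f_1f_2)/Z_{n'}=O(n^{-1/5})$, so $Z_n(f_1f_2)$ converges uniformly. Every local function is a finite sum of such products, and each $Z_n(f;\lambda)$ is continuous in $\lambda$.
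\end{proof}

\subsection{Central limit theorem}

Let $\Sigma_n(\lambda)$ be $n^{-1}$ times the covariance matrix of $\eta_n$ under $Q_n$, and put $\delta=1/50$.

\begin{prop}\label{smooth}
The function $\Lambda$ is $C^2$, and $\Sigma_n=\nabla^2\Lambda+O(n^{-\delta/2})$ along powers of two. If $f$ is local, $\lambda_n\to\lambda$ and $u\in\mathbb{R}^d$, then
\begin{equation}\label{clt}
Z_n\left(fe^{\ii u\cdot(\eta_n-n\nabla\Lambda(\lambda_n))/\sqrt n};\lambda_n\right)\longrightarrow Z_\infty(f;\lambda)\,e^{-u\cdot\nabla^2\Lambda(\lambda)u/2}.
\end{equation}
\end{prop}
\begin{proof}
The function $\ell_k$ is $2k$-Lipschitz. Comparing $\ell_n$ with $\ell_k$ for $k=\lceil n^{1/5}\rceil$, we find that $\ell_n(\lambda+u)-\ell_n(\lambda)=O(n^{-2\delta})$ when $|u|\leq n^{-1/4}$. In other words,
\begin{equation}\label{mgf}
\log Q_n\left(e^{u\cdot\eta_n}\right)=n\left(\Lambda(\lambda+u)-\Lambda(\lambda)\right)+O(n^{-2\delta}),\qquad|u|\leq n^{-1/4}.
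\end{equation}

We first bound the second differences of $\Lambda$. Fix a unit vector $v\in\mathbb{R}^d$, and set
\[\psi(r)=\Lambda(\lambda+rv)+\Lambda(\lambda-rv)-2\Lambda(\lambda),\qquad\bar\psi(r)=\max\{\psi(r),r^2\}.\]
For small $r$, choose $n=\lceil\bar\psi(2r)^{-1/(1+\delta)}\rceil$. As $4r^2\leq\bar\psi(2r)\leq4r$, we have $r^{-1/2}\leq n\leq r^{-2}$ and $n\bar\psi(2r)\asymp n^{-\delta}$. Let $Y$ be the difference of two independent copies of $v\cdot\eta_n$ under $Q_n$. By \eqref{mgf}, $n\psi(s)=\log E\cosh(sY)+O(n^{-2\delta})$ for $s=r,2r$. Using $\cosh2y-1\geq4(\cosh y-1)$, we obtain
\[n\psi(r)\leq\tfrac14\left(E\cosh(2rY)-1\right)+Cn^{-2\delta}\leq\tfrac14n\bar\psi(2r)\left(1+Cn^{-\delta}\right).\]
Thus $\bar\psi(r)\leq\frac14(1+Cr^{\delta/2})\bar\psi(2r)$, and iteration gives $\psi(r)\leq Cr^2$. By convexity, $\Lambda$ is differentiable and
\begin{equation}\label{quad}
0\leq\Lambda(\lambda+u)-\Lambda(\lambda)-u\cdot\nabla\Lambda(\lambda)\leq C|u|^2,\qquad|u|\leq1.
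\end{equation}

Now let $F_n(u)=\log Q_n(e^{u\cdot(\eta_n-n\nabla\Lambda(\lambda))/\sqrt n})$. By \eqref{mgf} and \eqref{quad}, these functions are uniformly bounded on $|u|\leq3$. Since they are logarithms of moment generating functions, their third derivatives are uniformly bounded on $|u|\leq2$. Also, by \eqref{mgf},
\[F_{2n}(\sqrt2u)-2F_n(u)=O(n^{-2\delta}),\qquad|u|\leq1.\]
The Hessian of the left-hand side at zero is $2(\Sigma_{2n}-\Sigma_n)$. Second differences with step $n^{-\delta/2}$ therefore give $\Sigma_{2n}-\Sigma_n=O(n^{-\delta/2})$. So, along powers of two, the smooth functions $\Lambda+\ell_n/n$ converge uniformly to $\Lambda$, and their Hessians $\Sigma_n$ converge uniformly at the stated rate. This proves the first sentence.

If $\ii u$ is replaced by $u$, the left-hand side of \eqref{clt} becomes
\[Z_n\left(f;\lambda_n+u/\sqrt n\right)\exp\left(n\Lambda(\lambda_n+u/\sqrt n)-n\Lambda(\lambda_n)-\sqrt n\,u\cdot\nabla\Lambda(\lambda_n)\right).\]
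By Proposition \ref{conv}, this tends to $Z_\infty(f;\lambda)e^{u\cdot\nabla^2\Lambda(\lambda)u/2}$. Convergence of moment generating functions implies \eqref{clt}.
\end{proof}

\subsection{Decay of the characteristic function}

Let $\|\theta\|$ be the distance from $\theta\in\mathbb{R}^d$ to the lattice $2\pi\mz+\{0,(\pi,\dots,\pi)\}$.

\begin{prop}\label{fourier}
The matrix $\nabla^2\Lambda(\lambda)$ is positive definite. For local $f$, large $n$ and all $\theta$,
\[\left|\bar Z_n\left(fe^{\ii\theta\cdot\eta_n}\right)\right|\leq C\exp\left(-c\min\left\{n\|\theta\|^2,n^{1/5}\right\}\right).\]
\end{prop}
\begin{proof}
For a window with $\kappa(\alpha,\beta)>0$, consider the endpoint of $\gamma$ under the law $\kappa(\alpha,\cdot,\beta)/\kappa(\alpha,\beta)$, and let $\rho_\theta$ be the modulus of its characteristic function at $\theta$. Put $\rho_\theta=0$ for other windows. Say that $\theta$ is \emph{$b$-damped} if, for some $M\leq m$, the set $\{\rho_\theta>1-b\}$ has mass at most $\varepsilon_0$. We make three observations.

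(1) \emph{If $j\theta$ is $b$-damped for an integer $j\geq1$, then $|\bar Z_n(fe^{\ii\theta\cdot\eta_n})|\leq C\exp(-cbn^{1/5}/j^2)$.} Summing first over the $\gamma_i$ in \eqref{factor} bounds the left-hand side by $\sum_\eta\bar w_\lambda(\eta)\prod_i\rho_\theta(\omega_i)$. The inequality $1-\cos jy\leq j^2(1-\cos y)$ gives $1-\rho_{j\theta}^2\leq j^2(1-\rho_\theta^2)$. Hence $\theta$ is $b/2j^2$-damped, and Lemma \ref{peierls} applies.

(2) \emph{Every $\theta$ is $c\|\theta\|^2$-damped.} Use Lemma \ref{glue} with $\varepsilon=\varepsilon_0$. For a joinable pair,
\[1-\rho_\theta^2\geq c\sum_{e\neq\pm e_*}\left(1-\cos(\theta\cdot(e_*-e))\right)\geq c\|\theta\|^2,\]
since the vectors $e_*-e$ generate the lattice of points with even coordinate sum.

(3) \emph{There exists $\varepsilon_1>0$ with the following property. Let $s\in(0,\pi)$ and $M\leq m$. If, under $Q_M$, the variable $e^{\ii\theta\cdot\eta_M}$ lies in each arc of length $2s$ with probability at most $\varepsilon_1$, then $\theta$ is $\frac12(1-\cos s)$-damped.} The windows with $\kappa(\alpha,\beta)<\delta_1$ have mass at most $\delta_1Z_m^2$, which is at most $\varepsilon_0$ for a suitable constant $\delta_1$. For all other windows, the law of $\gamma$ is bounded by $(C/\delta_1)Q_M$. If $\varepsilon_1=\delta_1/2C$, it gives each such arc probability at most $1/2$, and so $\rho_\theta\leq\frac12(1+\cos s)$.

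To prove positive definiteness, fix $\lambda$ and a unit vector $v$. Let $\mathcal{B}$ be the set of $a\in(0,1/2)$ for which
\[Q_n\left(e^{\ii un^{-a}v\cdot\eta_n}\right)\to0\quad\text{locally uniformly in }u\in(0,\infty).\]
By (1), (2) and Lemma \ref{trunc}, $\mathcal{B}$ contains $(0,1/10)$. Let $a\in\mathcal{B}$. By Weyl's criterion, the law of $e^{\ii um^{-a}v\cdot\eta_m}$ under $Q_m$ tends to the uniform law, uniformly in $u\in[1,2]$. So, by (3), these frequencies $um^{-a}v$ are $c$-damped for large $n$. If $a'>4a/5$ and $\theta=un^{-a'}v$, then $j\theta$ is such a frequency for some integer $j\asymp n^{a'-4a/5}$. By (1) and Lemma \ref{trunc}, it follows that $\mathcal{B}$ contains $(4a/5,4a/5+1/10)$. Hence $\sup\mathcal{B}=1/2$.

For $a\in\mathcal{B}$, the inequality $1-|Ee^{\ii Y}|^2\leq\operatorname{Var}Y$ gives $v\cdot\Sigma_nv\geq n^{2a-1}/2$ for large $n$. Choosing $a$ with $1-2a<\delta/2$, we see from Proposition \ref{smooth} that $v\cdot\nabla^2\Lambda(\lambda)v$ cannot vanish. By continuity, $\nabla^2\Lambda$ is uniformly positive definite on our ball.

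A normal variable with variance bounded below has a bounded density modulo $2\pi$. So, by \eqref{clt} with $f=1$ and compactness, there exist $s$ and $M_0$ such that the hypothesis of (3) holds whenever $M\geq M_0$ and $|\theta|\sqrt M\in[1,2]$. Taking $M=\lceil|\theta|^{-2}\rceil$ shows that $\theta$ is $c$-damped if $m^{-1/2}\leq|\theta|\leq M_0^{-1/2}$. By (2) and the periodicity of $\rho_\theta$, the same is true whenever $\|\theta\|\geq m^{-1/2}$. Now apply (1), with $j=1$ for these $\theta$ and with $j=\lceil m^{-1/2}/\|\theta\|\rceil$ when $0<\|\theta\|<m^{-1/2}$.
\end{proof}

\subsection{Pointwise estimates}

We first collect some consequences of the last two propositions. The map $\nabla\Lambda$ is a $C^1$ diffeomorphism onto an open subset of $\{\|v\|_1\leq1\}$. Since $\Lambda(\lambda)\geq\|\lambda\|_\infty-\log2d$ by Lemma \ref{free}, its image is exactly $\{\|v\|_1<1\}$. Thus the values of $\lambda$ in Theorem \ref{thm1}(b) are well defined and bounded, and $I$ is $C^2$ on this open set.

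Fourier inversion and Proposition \ref{fourier} give $\bar z_n(y)\leq Cn^{-d/2}$. Increasing the memory decreases the weight, and $m_k\leq m_n$ for $k\leq n$. Hence, for $0\leq k\leq n$ and $y,v\in\mz$,
\begin{equation}\label{sup}
z_k(y)\leq\bar z_k(y)\leq C(1+k)^{-d/2},\qquad\sum_{y}\bar z_k(y)g(y-v)\leq C(1+k)^{-3/2}.
\end{equation}
The second bound follows from the first and $\bar Z_k\leq C$, on splitting the sum at $|y-v|=\sqrt k$. For $|y|\leq n$, apply the first bound at $\lambda+u$ with $u=c(y/n-\nabla\Lambda(\lambda))$, and use \eqref{quad}. This yields
\begin{equation}\label{gauss}
z_n(y)\leq Cn^{-d/2}\exp\left(-c|y-n\nabla\Lambda(\lambda)|^2/n\right).
\end{equation}
Finally, let $x=n\nabla\Lambda(\lambda)$ be a lattice point with the parity of $n$. In the inversion integral for $\bar Z_n(f\mathbf{1}_{\{\eta_n=x\}})$, the neighbourhoods of $0$ and $(\pi,\dots,\pi)$ contribute equally. By \eqref{clt}, Lemma \ref{trunc} and the domination provided by Proposition \ref{fourier},
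\begin{equation}\label{llt}
\tfrac12(2\pi n)^{d/2}\sqrt{\det\nabla^2\Lambda(\lambda)}\;\bar Z_n\left(f\mathbf{1}_{\{\eta_n=x\}}\right)=Z_\infty(f;\lambda)+o(1).
\end{equation}
This is uniform in $\lambda$ by compactness, and uniform over local $f$ with a given $R$ by linearity.

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{The function $A$.} Let $f_\infty(\eta)=H(\eta[n-R,n])$. By \eqref{sup},
\[0\leq Z_n(f_\infty)-Z_n(H)\leq C\sum_{k>R}\sum_yz_k(y)g(y)\leq CR^{-1/2}.\]
So $Z_n(H)=e^{-n\Lambda(\lambda)}\Eb(e^{\lambda\cdot L_n})$ converges uniformly to a continuous function $A$, with $A(0)=1$. By \eqref{lastexit} and \eqref{sup},
\[1\leq Z_n\leq C\sum_{k=0}^nZ_k(H)(1+n-k)^{-3/2}.\]
Hence $A\geq c$. In particular, the two definitions of $\Lambda$ agree.

\emph{Restoring the long-range interaction.} Let $\Xi=H\prod_{j-i>m}(1-U_{ij})$. For $x=n\nabla\Lambda(\lambda)$, \eqref{law} gives
\[e^{nI(x/n)}\Pb(L_n=x)=\bar Z_n\left(\Xi\mathbf{1}_{\{\eta_n=x\}}\right).\]
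We approximate $\Xi$ by a local function in two steps. First, drop the factors with $l:=i+n-j\geq r$. By \eqref{pair} and \eqref{sup}, the error is at most
\[\sum_{\substack{j-i>m\\ i+n-j\geq r}}\bar z_i*(g^2\bar z_{j-i})*\bar z_{n-j}(x)\leq C\sum_{l=r}^{n-m}l^{1-d/2}(n-l)^{-d/2}\leq Cn^{-d/2}\left(r^{-1/2}+n^{-1/5}\right).\]
Second, let $R>r$. In $H$ and in the remaining $U_{ij}$, require the random walks to avoid only those vertices that lie in $\eta[0,R]\cup\eta[n-R,n]$. These walks start within distance $r$ of $0$ or $x$, so the function changes by at most $C_r\sum_{R<k<n-R}(g(\eta_k)+g(\eta_k-x))$. Apply the first bound in \eqref{sup} to the longer of $\eta[0,k]$ and $\eta[k,n]$, and the second to the shorter. For all $x$ and $v$, this gives
\begin{equation}\label{middle}
\sum_{R<k<n-R}\bar Z_n\left(g(\eta_k-v)\mathbf{1}_{\{\eta_n=x\}}\right)\leq Cn^{-d/2}R^{-1/2}.
\end{equation}
On $\{\eta_n=x\}$, the resulting function is a local function $f_x$. As $|x|\to\infty$ with $r,R$ fixed, $f_x\to f_\infty$ uniformly.

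Let $\Theta_n(x)=\frac12(2\pi n)^{d/2}\sqrt{\det\nabla^2\Lambda(\lambda)}\,e^{nI(x/n)}\Pb(L_n=x)$. Given $\varepsilon'>0$, choose $r$ and then $R$ large. By \eqref{llt} and the preceding estimates,
\begin{align*}
|\Theta_n(x)-Z_\infty(f_x;\lambda)|&\leq\varepsilon'\quad\text{for large }n,\text{ uniformly in }x,\\
|Z_\infty(f_x;\lambda)-A(\lambda)|&\leq\varepsilon'\quad\text{for large }|x|,\text{ uniformly in }\lambda.
\end{align*}
For fixed $x$ we have $\lambda\to0$, so the first line shows that $\Theta_n(x)$ converges along admissible $n$ to a limit $h(x)\geq0$. The two lines together show that $h(x)\to1$ as $|x|\to\infty$, and that $\Theta_n(x)-h(x)A(\lambda)\to0$ uniformly. Part (b) will follow once we know that $h>0$.

\emph{Positivity of $h$.} Fix $x\neq0$. We may assume that $x^1\geq1$. Let
\[\mathcal{R}_-=\{-ke_1:k\geq0\},\qquad\mathcal{R}_+=\{x+ke_1:k\geq0\}.\]
The last $d-1$ coordinates of $S$ form a transient walk, so
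\[p_0:=\Pb^x\left(S[1,\infty)\cap(\mathcal{R}_-\cup\mathcal{R}_+)=\emptyset\right)>0.\]
For large $M$ we have $h(x+2Me_1)\geq1/2$. Thus, for large admissible $n$, the $n$-step paths from $-Me_1$ to $x+Me_1$ have total $w$-weight at least $c_0n^{-d/2}$, where $c_0$ does not depend on $M$. By \eqref{gauss} with $\lambda=0$, those that visit $\mathcal{R}_-\cup\mathcal{R}_+$ at a time in $(R,n-R)$ have weight at most $Cn^{-d/2}\sum_{k>R}k^{(1-d)/2}$. By \eqref{sup} and \eqref{middle}, for $M\geq2R$, the weighted sum of $\sum_{k=0}^ng(\eta_k-x)$ over all these paths is at most $Cn^{-d/2}(R^{-1/2}+RM^{2-d})$. Choosing $R$ and then $M$ large, we find a set of simple paths of weight at least $c_0n^{-d/2}/2$ that avoid both rays during $(R,n-R)$ and satisfy $\sum_kg(\eta_k-x)\leq p_0/2$.

For such a path, let $\eta_i$ be its point on $\mathcal{R}_-$ nearest to $0$, and $\eta_j$ its point on $\mathcal{R}_+$ nearest to $x$. Then $i\leq R$ and $j\geq n-R$. Let $\tilde\eta$ run from $0$ to $\eta_i$ along $\mathcal{R}_-$, follow $\eta[i,j]$, and then run to $x$ along $\mathcal{R}_+$. This path is simple, and $H(\tilde\eta)\geq p_0/2$. Only a bounded number of vertices have been added or removed, so \eqref{soft} and $\sum_yg(y)^2<\infty$ give $w(\tilde\eta)\geq c_Mw(\eta)$. Moreover, $\eta$ is determined by $\tilde\eta$ and its own first and last $R$ steps. Consequently,
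\[\sum_{|k-n|\leq4M}\Pb(L_k=x)\geq c_xn^{-d/2}\]
for large admissible $n$. Hence $h(x)>0$, and (b) is proved.

\emph{Part (a).} The upper bound is \eqref{gauss} with $\lambda=0$. If $n$ is large and $\|x\|_1\leq n/2$, the lower bound follows from (b), since $\inf h>0$ and $I(v)\leq C|v|^2$ for $\|v\|_1\leq1/2$. In the remaining cases it follows from \eqref{onepath}.
\end{proof}

\section{Loop-erased random walk estimates in four dimensions}\label{sec4}

In this section $d=4$. We prove the following estimates, treating the upper and lower bounds in turn.

\begin{prop}\label{four}
There exist $r_0,c,C\in(0,\infty)$ such that, for all integers $r\geq r_0$ and all $x\neq0$,
\begin{equation}\label{up4}
\Eb\exp\left(-\frac{\tau_x}{r^2\varphi(r)}\right)\leq C\varphi(|x|)|x|^{-2}e^{-c|x|/r}.
\end{equation}
If also $|x|\geq2r$, then
\begin{equation}\label{low4}
\Pb\left(\tau_x\leq Cr\varphi(r)|x|\right)\geq c\,\varphi(|x|)|x|^{-2}e^{-C|x|/r}.
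\end{equation}
\end{prop}

Let $S'$ be an independent copy of $S$, and let $\mathcal{N}(k)=\#\{i:T_i\leq k\}$, where the $T_i$ are the loop-erasure times of $S$. Call $k$ a cut time if $S[0,k]\cap S[k+1,\infty)=\emptyset$. We use three known facts.
\begin{enumerate}
\item[(F1)] Both $\Pb(S'[1,\infty)\cap\LE(S[0,k])=\emptyset)$ and $\Pb(S'[1,k]\cap L=\emptyset)$ are comparable to $\varphi(k)$; see \cite{Law95} and \cite[Section 1]{LSW}. (By reversibility, the first is the probability that the $k$th point of $S$ is not erased.)
\item[(F2)] $\Pb(ck\varphi(k)\leq\mathcal{N}(k)\leq Ck\varphi(k))\to1$ as $k\to\infty$. This is \cite[Theorem 7.7.5]{Lawb} combined with (F1).
\item[(F3)] The probability that $[k,2k]$ contains a cut time tends to one as $k\to\infty$; see \cite[Lemma 7.7.4]{Lawb}.
\end{enumerate}
We also use the elementary bound
\begin{equation}\label{return}
\Pb\left(S[k,\infty)\cap B(0,R)\neq\emptyset\right)\leq CR^2/k,\qquad R\geq1.
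\end{equation}
If $S'[1,k]$ meets $L$ but not $L[0,m]$, then $S[m,\infty)$ meets $B(0,k)$. Taking $k=\lfloor m^{1/4}\rfloor$, we deduce from (F1) and \eqref{return} that
\begin{equation}\label{ends}
\sum_{\alpha\in\cW_m}w(\alpha)H(\alpha)H(\alpha^R)=G(0)\Pb\left(S'[1,\infty)\cap L[0,m]=\emptyset\right)\leq C\varphi(m).
\end{equation}
If $\alpha$ is an $m$-step path contained in $B(y,m)$, the strong Markov property gives
\begin{equation}\label{exit}
\Pb^{\alpha_m}\left(S\text{ leaves }B(y,2m)\text{ before returning to }\alpha\right)\leq CH(\alpha).
\end{equation}
Lastly, applying the bijection $\eta\mapsto x-\eta^R$ in \eqref{law} moves the factor $H$ to the origin:
\begin{equation}\label{reverse}
\Pb(\tau_x=n)=\sum_{\eta\in\cW_n:\ \eta_n=x}w(\eta)H(\eta^R).
\end{equation}
Throughout the section, $N=r^2$.

\subsection{Upper bound}

The idea is that forbidding erased loops longer than $N$ costs little. Once they are forbidden, every time interval whose length is a large multiple of $N$ contributes to the loop-erasure.

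\begin{proof}[Proof of \eqref{up4}]
We may assume that $|x|$ is large. Put $b=1/(N\varphi(r))$ and $m=\lfloor|x|/10\rfloor$. For an integer $D>2$, define
\[Y=\min\left\{\len(\LE(S[i,j])):\ 0\leq i\leq N,\ 2DN\leq j\leq(2D+1)N\right\}.\]
If $S$ has cut times $k\in[N,2N]$ and $k'\in[DN,2DN]$, then each of these loop-erasures contains $\LE(S[k,k'])$, which has length $\mathcal{N}(k')-\mathcal{N}(k)$. In that case $Y\geq\mathcal{N}(DN)-\mathcal{N}(2N)$. By (F2) and (F3), we can fix $D$ so that $\Pb(Y\geq1/b)\to1$ as $r\to\infty$. Thus $\Eb(e^{-bY/2})\leq e^{-c}$ for $r\geq r_0$.

In \eqref{reverse}, let $\alpha=\eta[0,m]$, and bound $H(\eta^R)$ by $H(\alpha^R)$. In each Green's function in $w(\eta)/w(\alpha)$, the trivial loop contributes $1$, and the loops longer than $N$ contribute at most $C/N$. Discarding the latter therefore costs a factor of at most $1+C/N$ per step, and this is at most $e^{b/2}$ if $r_0$ is large. By \eqref{loops},
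\[\Eb\left(e^{-b\tau_x}\right)\leq\sum_{\alpha\in\cW_m}w(\alpha)H(\alpha^R)\sum_\omega8^{-\len(\omega)}e^{-b\len(\LE(\omega))/2}.\]
Here $\omega$ ranges over the paths from $\alpha_m$ to $x$ that do not return to $\alpha$ and satisfy $T_i-T_{i-1}\leq N+1$ for all $i$.

After the first exit of $\omega$ from $B(0,2m)$, divide it into blocks of $(2D+1)N$ steps. Let $Y_1,Y_2,\dots$ be the values of $Y$ on the complete blocks. Each such block contains a time $T_i$ within $N$ of its start and a time $T_j$ within $N$ of its end, and $\LE(\omega[T_i,T_j])$ has length $j-i$. Hence $\len(\LE(\omega))\geq\sum_lY_l$. We now drop all restrictions on $\omega$ after the exit time. By \eqref{exit} and \eqref{ends},
\[\Eb\left(e^{-b\tau_x}\right)\leq C\varphi(|x|)\max_{|y|\leq2m+1}\sum_{k\geq1}\Eb^y\bigg(\exp\Big(-\frac b2\sum_{l\leq k/((2D+1)N)}Y_l\Big)\mathbf{1}_{\{S_k=x\}}\bigg).\]
The $Y_l$ are now independent copies of $Y$. Keeping only the blocks that end by time $k/2$ bounds the $k$th term by $Ck^{-2}e^{-ck/N}$. Keeping none bounds it by $Ck^{-2}e^{-c|x|^2/k}$. Taking the geometric mean, we find that the sum is at most
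\[C\sum_{k\geq1}k^{-2}e^{-ck/N-c|x|^2/k}\leq C|x|^{-2}e^{-c|x|/r}.\qedhere\]
\end{proof}

\subsection{Lower bound}

Let $|x|\geq2r$, $s=e^{-1/N}$ and $G^*(y)=G^s_\emptyset(0,y)$. Under $\Pb^*$, let $\omega$ be a path from $0$ to $x$ chosen with probability $(s/8)^{\len(\omega)}/G^*(x)$, let $\eta=\LE(\omega)$, and let $S'$ be an independent simple random walk from $0$. By \eqref{loops} and \eqref{reverse},
\begin{equation}\label{bridge}
\Pb(\tau_x\leq n)\geq G^*(x)\,\Pb^*\left(S'[1,\infty)\cap\eta=\emptyset,\ \len(\eta)\leq n\right).
\end{equation}
Summing the Gaussian lower bound over times in $[r|x|,2r|x|]$ gives
\begin{equation}\label{green}
G^*(x)\geq c(r|x|)^{-1}e^{-C|x|/r}.
\end{equation}
The function $(u,y)\mapsto e^{(1/s-1)u}G^*(y)$ solves the continuous-time heat equation for $y\neq0$. So the parabolic Harnack inequality (see \cite{Barbook}) yields
\begin{equation}\label{harnack}
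G^*(y')\asymp G^*(y)\qquad\text{if }|y-y'|\leq\min\{r,|y|/2\}.
\end{equation}
The expected number of visits of $\omega$ to $v$ is $\nu(v)=G^*(v)G^*(x-v)/G^*(x)$.

\begin{lem}\label{visits}
We have $\sum_v\nu(v)\leq Cr|x|$, and $\sum_{|v|\leq R}\nu(v)\leq CR\min\{R,r\}$ for $R\geq1$.
\end{lem}
\begin{proof}
We have $G^*(x)\sum_v\nu(v)=\sum_k(k+1)s^k\Pb(S_k=x)$. The terms with $k\leq Dr|x|$ contribute at most $(Dr|x|+1)G^*(x)$. The rest contribute at most $Ce^{-D|x|/r}$, which by \eqref{green} is at most $Cr|x|G^*(x)$ for a large constant $D$. This proves the first bound, and the second for $R\geq|x|/2$.

For $|v|\leq R\leq|x|/2$, repeated use of \eqref{harnack} gives $G^*(x-v)\leq Ce^{CR/r}G^*(x)$. If $R\leq r$, the claim follows from $\sum_{|v|\leq R}G(v)\leq CR^2$. If $R>r$, the expected number of visits to $B(0,R)$ after time $DrR$ is at most $Ce^{CR/r}\sum_{k>DrR}s^k$. This is at most $CN$ for a large constant $D$, and there are at most $DrR+1$ earlier visits.
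\end{proof}

\begin{lem}\label{three}
Let $m=\lfloor\sqrt r\rfloor$ and $\alpha=\eta[0,m]$. If $|v|,|x-v|\geq10m$, then
\[\Eb^*\left(H(\alpha^R)\mathbf{1}_{\{v\in\eta\}}\right)\leq C\varphi(r)^2\nu(v).\]
\end{lem}
\begin{proof}
Write $\eta=\alpha\oplus\gamma\oplus\beta\oplus\gamma'$, where $\beta$ consists of the $m$ steps ending at $v$. In \eqref{loops}, list first the vertices of $\alpha$ and $\beta$, then the remaining ones of $\gamma$, and then those of $\gamma'$. Use the monotonicity of Green's functions, and sum over $\gamma$ and $\gamma'$ by \eqref{loops}. This shows that a given pair $(\alpha,\beta)$ has $\Pb^*$-probability at most
\[Cw(\alpha)w(\beta)\,\Gamma_1\Gamma_2/G^*(x).\]
Here $\Gamma_1$ is the total weight, with $s/8$ per step, of paths from $\alpha_m$ to $\beta_0$ that otherwise avoid $\alpha\cup\beta$. Similarly, $\Gamma_2$ is the total weight of paths from $v$ to $x$ that do not return to $\beta$.

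Split a path in $\Gamma_1$ at its first time outside $B(0,2m)$ and its last time outside $B(v,2m)$. By \eqref{exit} and \eqref{harnack}, $\Gamma_1\leq CH(\alpha)H(\beta^R)G^*(v)$. In the same way, $\Gamma_2\leq CH(\beta)G^*(x-v)$. Multiply by $H(\alpha^R)$, and sum over $\alpha$ and $\beta$ using \eqref{ends}.
\end{proof}

\begin{proof}[Proof of \eqref{low4}]
Let $r_1=r/\log r$ and $k=\lceil N/\log r\rceil$, and consider the event
\[\mathcal{A}=\left\{S'[1,\infty)\cap\eta\cap B(0,r_1)=\emptyset\right\}.\]
On $\{\len(\omega)\geq k\}$, the law of $\omega[0,k]$ has density $s^kG^*(x-S_k)/G^*(x)$ with respect to that of $S[0,k]$. By \eqref{harnack}, this density is at least $c$ when $|S_k|\leq r$. Since $\Pb(|S_k|>r)\leq2/\log r$, (F1) gives
\[\Pb^*\left(\len(\omega)\geq k,\ S'[1,\infty)\cap\LE(\omega[0,k])=\emptyset\right)\geq c\varphi(r)\]
for $r\geq r_0$. By \eqref{return} and \eqref{harnack}, the probability that $\omega$ visits $B(0,r_1)$ at or after time $k$ is at most $Cr_1^2/k\leq C/\log r$. Every vertex of $\eta$ lies in $\LE(\omega[0,k])$ or is visited after time $k$. Hence $\Pb^*(\mathcal{A})\geq c\varphi(r)$.

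On $\mathcal{A}$, the path $S'[1,\infty)$ avoids $\alpha$. By \eqref{exit}, the conditional probability given $\omega$ that it does so and also visits a given $v\notin B(0,r_1)$ is at most $CH(\alpha^R)|v|^{-2}$. We apply Lemma \ref{three}. For $v$ within distance $10m$ of $0$ or $x$, we use $\Pb^*(v\in\eta)\leq\nu(v)$ instead; by Lemma \ref{visits} and the symmetry $\nu(v)=\nu(x-v)$, the sum of $\nu$ over these points is at most $Cr$. Summing over dyadic annuli with Lemma \ref{visits}, we obtain
\[\Pb^*\left(\mathcal{A},\ S'[1,\infty)\cap\eta\neq\emptyset\right)\leq C\varphi(r)^2\sum_{|v|>r_1}\frac{\nu(v)}{|v|^2}+\frac{C}{r}\leq C\varphi(r)^2\log\log r,\]
which is $o(\varphi(r))$. Likewise,
\[\Eb^*\left(\len(\eta)\mathbf{1}_{\mathcal{A}}\right)\leq C\varphi(r)^2\sum_v\nu(v)+Cr\leq C\varphi(r)^2r|x|.\]
By Markov's inequality, if $n=Dr\varphi(r)|x|$ and the constants $D$ and $r_0$ are large, the $\Pb^*$-probability in \eqref{bridge} is at least $c\varphi(r)$. Since $r\leq|x|$, the claim follows from \eqref{green}.
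\end{proof}

\section{Heat kernel estimates for the associated random walk}\label{sec5}

We now prove Theorems \ref{thm2} and \ref{thm3}. The graph $\mathcal{G}$ is isomorphic to $\mathbb{Z}_+$. So, as observed in \cite{CSW}, for $x\neq0$,
\begin{equation}\label{decomp}
\hk=\sum_{n\geq1}q_t(n)\Pb(L_n=x),
\end{equation}
where $q_t(n)=2P(Y_t=n)$ and $Y$ is the simple random walk on $\mathbb{Z}$ with jump rate one. Let $Y_t^b$ be the difference of independent Poisson variables with means $te^{b}/2$ and $te^{-b}/2$. Then
\begin{equation}\label{qtilt}
q_t(n)=2e^{t(\cosh b-1)-bn}P(Y^b_t=n).
\end{equation}
The classical local limit theorem gives, as $t\to\infty$, uniformly in $n$ and in bounded $b$,
\begin{equation}\label{qllt}
\sqrt{2\pi t\cosh b}\;P(Y_t^b=n)=\exp\left(-\frac{(n-t\sinh b)^2}{2t\cosh b}\right)+o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
(a) By \eqref{decomp} and \eqref{qllt} with $b=0$,
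\[\hk=\Pb(x\in\mathcal{G})\sqrt{\frac2{\pi t}}\left(\Eb\left(e^{-\tau_x^2/2t}\,\middle|\,\tau_x<\infty\right)+o(1)\right).\]
If $x$ is fixed, the expectation tends to $1=\Phi(0)$. By passing to subsequences, it remains to consider $|x|\to\infty$. For admissible $n\sim u|x|^2$, Theorem \ref{thm1}(b) gives
\[|x|^d\,\Pb(L_n=x)\to2(2\pi\sigma^2u)^{-d/2}e^{-1/(2\sigma^2u)}.\]
By Theorem \ref{thm1}(a), we may pass to the limit in the sum over $n$, in which parity cancels the factor $2$. Hence
\[|x|^{d-2}\Pb(x\in\mathcal{G})\to\int_0^\infty(2\pi\sigma^2u)^{-d/2}e^{-1/(2\sigma^2u)}du=\frac{\Gamma(d/2-1)}{2\pi^{d/2}\sigma^2}.\]
In the same way, given $\tau_x<\infty$, the variable $|x|^2/(2\sigma^2\tau_x)$ converges in law to a Gamma variable with shape $d/2-1$. The expectation above is therefore $\Phi(|x|^4/(\sigma^4t))+o(1)$. Since $\Phi$ is positive and continuous, (a) follows.

(b) The function $\Psi$ is strictly convex and superlinear, so $\lambda$ is well defined. It is bounded because $|x|/t\leq1/\varepsilon$. Write
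\[b=\Lambda(\lambda),\qquad v=\nabla\Lambda(\lambda),\qquad\Sigma=\nabla^2\Lambda(\lambda),\qquad\bar n=t\sinh b.\]
Then $x=\bar nv$, $b\asymp|\lambda|^2$, $|v|\asymp|\lambda|$ and $|\lambda|^3\asymp|x|/t$. Consequently,
\begin{equation}\label{scales}
\frac{t|v|^2}{\bar n}\asymp1,\qquad\frac{\bar n^2}{t}\asymp\frac{|x|^2}{\bar n}\asymp\left(\frac{|x|^4}{t}\right)^{1/3}\to\infty.
\end{equation}
Note also that $|x|$ and $t$ tend to infinity. Put $p_n=e^{\lambda\cdot x-nb}\Pb(L_n=x)\leq z_n(x)$. By \eqref{qtilt},
\begin{equation}\label{sum}
\hk=2e^{-tJ(x/t)}\sum_{n\geq1}P(Y_t^b=n)\,p_n.
\end{equation}

We have $p_n\leq C\bar n^{-d/2}$ for every $n$. For $n\geq\bar n/2$, this is immediate from \eqref{gauss}. For $n<\bar n/2$, we have $|x-nv|\geq|x|/2$, so \eqref{gauss} gives $p_n\leq C|x|^{-d}$, which suffices by \eqref{scales}. By Chebyshev's inequality, the terms with $|n-\bar n|>D\sqrt t$ thus contribute at most $CD^{-2}\bar n^{-d/2}$ to the sum in \eqref{sum}.

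For the other admissible $n$, we have $n\sim\bar n$ and $x/n-v=(\bar n-n)v/n$. Apply Theorem \ref{thm1}(b) and expand $I$ at $v$, where its gradient is $\lambda$ and its Hessian is $\Sigma^{-1}$. This gives
\[p_n=(1+o(1))\frac{2A(\lambda)}{(2\pi\bar n)^{d/2}\sqrt{\det\Sigma}}\exp\left(-\frac{(n-\bar n)^2}{2\bar n}\,v\cdot\Sigma^{-1}v\right),\]
the exponent being bounded by \eqref{scales}. Insert \eqref{qllt}, sum over $n$ of the correct parity, and let $D\to\infty$. We find that the sum in \eqref{sum} is asymptotic to
\[\frac{A(\lambda)}{(2\pi\bar n)^{d/2}\sqrt{\det\Sigma}}\left(1+\coth b\;v\cdot\Sigma^{-1}v\right)^{-1/2}.\]
Since $\nabla^2\Psi=\sinh b\,\Sigma+\cosh b\,vv^T$, we have
\[\det\nabla^2\Psi=(\sinh b)^d\det\Sigma\left(1+\coth b\;v\cdot\Sigma^{-1}v\right),\]
and (b) follows.

The last display also shows that $\det\nabla^2\Psi\asymp(|x|/t)^{2d/3}$. So (b) gives \eqref{match} when $|x|^4/t$ is large. When $|x|^4/t$ is bounded, so is $tJ(x/t)$, and (a) gives \eqref{match} for large $t$. The remaining pairs $(x,t)$ lie in a compact set, on which both sides of \eqref{match} are positive and continuous.
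\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $D$ be a large constant, and let $r$ be the least integer $r\geq r_0$ such that $r^3\varphi(r)^2\geq Dt/|x|$. Since $t/|x|\geq\varepsilon$, we have $r^3\varphi(r)^2\asymp t/|x|$. Hence $\varphi(r)\asymp\varphi(t/|x|)$, and
\[\frac{|x|}{r}\asymp\left(\frac{|x|^4}{t\,(\log(2+t/|x|))^{2/3}}\right)^{1/3}.\]

For the upper bound, take $b=1/(r^2\varphi(r))\leq1$. By \eqref{qtilt} and \eqref{qllt}, $q_t(n)\leq Ct^{-1/2}e^{tb^2-bn}$, and $tb^2\leq|x|/(Dr)$. If $D$ is large enough, \eqref{decomp} and \eqref{up4} give
\[\hk\leq Ct^{-1/2}e^{|x|/(Dr)}\Eb\left(e^{-b\tau_x}\right)\leq Ct^{-1/2}\varphi(|x|)|x|^{-2}e^{-c|x|/r}.\]

For the lower bound, choosing $\sinh b=n/t$ in \eqref{qtilt} and \eqref{qllt} shows that $q_t(n)\geq ct^{-1/2}e^{-n^2/t}$ whenever $t\geq\varepsilon$ and $n/t$ is bounded. If $|x|$ is bounded, the result follows from the term $n=\|x\|_1$ of \eqref{decomp} and \eqref{onepath}. Otherwise, apply \eqref{low4} with $r'=\min\{r,\lfloor|x|/2\rfloor\}$ in place of $r$. As $(r')^3\varphi(r')^2\leq Ct/|x|$, every $n\leq Cr'\varphi(r')|x|$ satisfies $n\leq Ct$ and $n^2/t\leq C|x|/r'$. Therefore
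\[\hk\geq ct^{-1/2}\varphi(|x|)|x|^{-2}e^{-C|x|/r'}.\]
Since $|x|/r'\leq3+|x|/r$, this completes the proof.
\end{proof}

\end{document}
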